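# Viehweg hyperbolicity for stacks of stable pairs, from Akizuki–Nakano vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casalaina-Martin and Zhjeqi proved that a smooth proper Deligne–Mumford stack with projective coarse space, carrying a maximally varying family of KSBA stable pairs that is relatively snc and klt outside a divisor, has big log canonical bundle. We give a short proof. The required symmetric differential comes directly from logarithmic Akizuki–Nakano vanishing, a Koszul resolution and Castelnuovo–Mumford regularity. We construct no Hodge module, Higgs bundle or variation of Hodge structure, and we do not assume the case where the base is a variety.

## 1. Introduction

We work over $\mathbb C$, with the conventions of [CMZ4]. Stable pairs are connected. A family of stable pairs has *maximal variation* if its moduli map is generically finite. It is *relatively snc* if it is smooth, its boundary has simple normal crossing support, and every stratum of that support is smooth over the base. A line bundle on a stack is *big* if a positive power descends to a big line bundle on the coarse space.

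**Theorem** ([CMZ4, Theorem A]). *Let $\mathcal X$ be a smooth proper integral Deligne–Mumford stack with projective coarse moduli space. Let $(\mathcal Y,\mathcal D)\to\mathcal X$ be a family of KSBA stable pairs of maximal variation. Let $\mathbf\Delta\subset\mathcal X$ be a reduced divisor such that over $\mathcal X\setminus\mathbf\Delta$ the family is relatively snc with klt fibres. Then $K_{\mathcal X}+\mathbf\Delta$ is big.*

### Previous proofs

For canonically polarized manifolds over a variety, this is Viehweg's hyperbolicity conjecture. Viehweg and Zuo [VZ] constructed a big subsheaf of the logarithmic symmetric differentials on the base. Campana and Păun [CP1, CP2] showed that such a subsheaf forces the base to be of log general type. Popa and Schnell [PS] extended the construction to fibres of general type using Hodge modules, and Wei and Wu [WW1] extended it to pairs. Taji [T2] simplified the construction of [PS]. All these constructions take a cyclic cover of a modified family and use the negativity of Kodaira–Spencer kernels in its variation of Hodge structure.

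The only proof for stacks that I know of is in [CMZ4]. It carries the method of [PS, WW1] over to stacks, and develops direct images of Hodge modules for this purpose. It also relies on three companion papers, on positivity for Higgs bundles, slope stability and foliations on stacks [CMZ1–3]. The sequel [CMZ5] uses the same method.

A closely related theorem says that the orbifold base of a moduli map is of general type. It is due to Taji [T1], building on Jabbusch–Kebekus [JK], and to Wei–Wu [WW2] for pairs. Its proof for pairs again uses Hodge modules, so a reduction to it would only move the difficulty.

### What is new

The statement of the Theorem is not new; the proof is. It makes two simplifications.

1. **Proposition 2 replaces the whole Hodge-theoretic construction.** It produces a symmetric differential from a single exact sequence of vector bundles. There is no cyclic cover of the family, no Deligne extension and no appeal to the negativity of Kodaira–Spencer kernels.
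2. **No theory has to be extended to stacks.** All cohomology is taken on smooth varieties. The stack contributes only its ramification indices and the cotangent sequence of its family.

Like [CMZ4], we start from a positivity theorem of Kovács–Patakfalvi and finish with the Campana–Păun criterion. We need only the published form of that criterion, not its extension to stacks. Everything between these two endpoints is proved below from a classical vanishing theorem. No result of [VZ, PS, WW1, WW2] or [CMZ1–5] is used.

Several ideas are borrowed. Playing cotangent sequences against Akizuki–Nakano vanishing goes back to Migliorini and Kovács, for families over curves [Mi, Kov]. The fibre-power trick is Viehweg's. Its combination with vanishing and regularity is modelled on Kollár's proof of weak positivity [Ko1]. That the differentials should descend to the orbifold base is the insight of [JK].

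## 2. Results that we quote

**(A) Logarithmic Akizuki–Nakano vanishing.** *Let $Z$ be a smooth projective variety and $B$ a reduced snc divisor. Let $N$ be an ample $\mathbb Q$-divisor whose fractional part is supported on $B$. Then*
$$H^i\bigl(Z,\Omega^j_Z(\log B)(-\lceil N\rceil)\bigr)=0\qquad\text{for } i+j<\dim Z .$$

This is essentially due to Esnault–Viehweg [EV, §6]. As stated, it is the Serre dual of [AMPW, Theorem 2.1.1], with $G=D$ there.

**(B) Stable families.** Let $f:(Y,D)\to V$ be a family of stable pairs over a smooth projective variety, with klt general fibre. Then $Y$ is a normal projective variety, and $P=K_{Y/V}+D$ is $\mathbb Q$-Cartier and $f$-ample. We use three facts.

* **(B1)** *Fibre powers of $f$ are stable families* [BHPS, Proposition 2.12].
* **(B2)** *For a reduced divisor $\Sigma\subset V$, the pair $(Y,D+f^*\Sigma)$ is log canonical over $V\setminus\operatorname{Sing}\Sigma$.* This is inversion of adjunction; see [Ko2, Theorem 4.54].
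* **(B3)** *If $f$ has maximal variation, then $f_*\mathcal O_Y(rP)$ is big for all sufficiently divisible $r$* [KP, Theorem 8.1]. *That is, for every ample divisor $A_V$ on $V$ there is an $a>0$ such that $\operatorname{Sym}^a(f_*\mathcal O_Y(rP))(-A_V)$ is generically generated by global sections.*

**(C) The Campana–Păun criterion.** Let $X$ be a smooth projective variety, and let $\Gamma$ be a $\mathbb Q$-divisor with snc support and coefficients in $[0,1]$. Let $\rho:T\to X$ be a Kawamata cover adapted to $\Gamma$ [CP2, §5]. In particular, $\rho$ is finite and $T$ is smooth and projective.

The *orbifold cotangent bundle* $\mathcal W=\rho^*\Omega^1(X,\Gamma)$ is a locally free sheaf of rational $1$-forms on $T$. In local coordinates on $X$ with $\Gamma=\sum\gamma_i\{x_i=0\}$, it is generated by the pullbacks of the forms $x_i^{-\gamma_i}dx_i$.

*If there is a nonzero map $\mathcal O_T(\rho^*A)\to\mathcal W^{\otimes k}$, with $A$ ample on $X$ and $k\geq1$, then $K_X+\Gamma$ is big* [CP2, Theorem 7.11].

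We also use the existence of a finite surjection from a scheme onto $\mathcal X$ [LMB, Théorème 16.6], and log resolution by blow-ups that do not change the snc locus [Sz].

## 3. Symmetric differentials from vanishing

In this section $h:Z\to T$ is a surjective morphism of smooth projective varieties. We put $d=\dim T$ and $n=\dim Z-d$, and fix a very ample divisor $H$ on $T$.

The first lemma is a dual form of Mumford's regularity argument.

**Lemma 1.** *Let $\mathcal F$ be a coherent sheaf on $Z$ and $k\geq 0$ an integer. Suppose that*
$$H^i(Z,\mathcal F(-jh^*H))=0\qquad\text{for all } i<d+k,\ j\geq0 .$$
*Then $R^ih_*\mathcal F=0$ for $i<k$, and $R^kh_*\mathcal F$ embeds in a finite direct sum of copies of $\mathcal O_T(K_T+dH)$.*

*Proof.* Put $G=R\mathcal Hom(Rh_*\mathcal F[k],\omega_T)$, a bounded complex with coherent cohomology. By Serre duality,
$$\mathbb H^i(T,G(jH))\cong H^{d+k-i}(Z,\mathcal F(-jh^*H))^\vee=0\qquad(i>0,\ j\geq0).\tag{1}$$
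For $j\gg0$ the left side is $H^0(T,\mathcal H^i(G)(jH))$. Hence $\mathcal H^i(G)=0$ for $i>0$. Put $\mathcal G=\mathcal H^0(G)$.

We claim that $\mathcal G(dH)$ is globally generated. Given $t\in T$, choose $d$ members of $|H|$ through $t$ that meet in a finite scheme $\Theta$. The Koszul resolution of $\mathcal O_\Theta(dH)$ has a sum of copies of $\mathcal O_T((d-i)H)$ in degree $-i$, for $0\le i\le d$. By (1), the map
$$\mathbb H^0(T,G(dH))\longrightarrow \mathbb H^0\bigl(T,G(dH)\otimes^{L}\mathcal O_\Theta\bigr)=H^0\bigl(\Theta,\mathcal G(dH)|_\Theta\bigr)$$
is therefore surjective. It factors through $H^0(T,\mathcal G(dH))$, so the claim follows from Nakayama's lemma.

By biduality, $Rh_*\mathcal F[k]\cong R\mathcal Hom(G,\omega_T)$. Since $G$ has no cohomology in positive degrees, this complex has none in negative degrees, and
$$R^kh_*\mathcal F\cong\mathcal Hom(\mathcal G,\omega_T).$$
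Applying $\mathcal Hom(-,\omega_T)$ to a surjection $\mathcal O_T(-dH)^{\oplus b}\to\mathcal G$ gives the embedding. ∎

**Proposition 2.** *Let $B$ and $N$ be divisors on $Z$ as in (A). Let $\mathcal W$ be a vector bundle of rank $d$ on $T$, let $M$ be a divisor on $T$, and let $T^\circ\subset T$ be a dense open set. Suppose that on $Z^\circ=h^{-1}(T^\circ)$ there is an exact sequence of vector bundles*
$$0\to h^*\mathcal W\to\mathcal E\to\mathcal Q\to0\tag{2}$$
*such that*

* *(a) $\mathcal E$ is a subsheaf of $\Omega^1_Z(\log B)|_{Z^\circ}$ of full rank;*
* *(b) $\det\mathcal Q\otimes\mathcal O(-\lceil N\rceil-h^*M)$ has a nonzero section on $Z^\circ$.*

*Then for some $0\le k\le n$,*
$$H^0\bigl(T^\circ,\operatorname{Sym}^k\mathcal W\otimes\mathcal O_T(K_T+dH-M)\bigr)\neq0 .$$

*Proof.* Put $\mathcal L=\mathcal O_Z(\lceil N\rceil+h^*M)$. Consider the Koszul complex, in degrees $-n,\dots,0$,
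$$C(\mathcal E)=\Bigl[h^*\operatorname{Sym}^n\mathcal W\to h^*\operatorname{Sym}^{n-1}\mathcal W\otimes\mathcal E\to\dots\to\textstyle\bigwedge^n\mathcal E\Bigr],$$
with differential
$$w_1\cdots w_k\otimes e\longmapsto\sum_i w_1\cdots\widehat{w_i}\cdots w_k\otimes(w_i\wedge e).$$
It is a resolution of $\bigwedge^n\mathcal Q=\det\mathcal Q$. Indeed, after splitting (2) locally, it becomes the direct sum over $j$ of $\bigwedge^{n-j}\mathcal Q$ tensored with the weight-$j$ part of a polynomial de Rham complex. That part is exact for $j>0$.

Define $C$ by the same formulas, with $\Omega^1_Z(\log B)$ in place of $\mathcal E$. By (a) there is a map $C(\mathcal E)\to C$ that is an isomorphism at the generic point of $Z$. So the composite
$$H^0(Z^\circ,\det\mathcal Q\otimes\mathcal L^{-1})=\mathbb H^0(Z^\circ,C(\mathcal E)\otimes\mathcal L^{-1})\longrightarrow\mathbb H^0(Z^\circ,C\otimes\mathcal L^{-1})$$
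is injective, as one sees by restricting to that point. By (b), the target is nonzero. The hypercohomology spectral sequence then gives a $k$ with $H^k(Z^\circ,C^{-k}\otimes\mathcal L^{-1})\ne0$. Explicitly,
$$H^k\bigl(Z^\circ,\ h^*(\operatorname{Sym}^k\mathcal W\otimes\mathcal O_T(-M))\otimes\mathcal F\bigr)\neq0,\qquad \mathcal F:=\Omega^{n-k}_Z(\log B)(-\lceil N\rceil).\tag{3}$$

The sheaf $\mathcal F$ is defined on all of $Z$. For $j\geq 0$, apply (A) to the ample $\mathbb Q$-divisor $N+jh^*H$. It gives $H^i(Z,\mathcal F(-jh^*H))=0$ whenever $i+n-k<n+d$, that is, whenever $i<d+k$. So Lemma 1 applies.

Since $R^ih_*\mathcal F=0$ for $i<k$, the Leray spectral sequence identifies the group in (3) with
$$H^0\bigl(T^\circ,\operatorname{Sym}^k\mathcal W\otimes\mathcal O_T(-M)\otimes R^kh_*\mathcal F\bigr).$$
Now embed $R^kh_*\mathcal F$ in $\mathcal O_T(K_T+dH)^{\oplus b}$, and take a nonzero component of a nonzero section. ∎

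## 4. Proof of the Theorem

We may assume $d=\dim\mathcal X\geq1$. We will apply Proposition 2 to an orbifold cotangent bundle.

### Step 1. From the stack to an orbifold pair

Let $\pi:\mathcal X\to\bar X$ be the coarse space. It has quotient singularities, so it is normal and $\mathbb Q$-factorial. Since $\pi$ is a homeomorphism, each prime divisor $E\subset\bar X$ has exactly one prime divisor above it. Let $r_E$ be the ramification index.

Over a general point of $E=\{x_1=0\}$, the map from an étale chart of $\mathcal X$ to $\bar X$ has the following form in suitable analytic coordinates:
$$(x_1,\dots,x_d)=(t_1^{r_E},t_2,\dots,t_d).\tag{4}$$
Define $\bar\Gamma$ by giving $E$ the coefficient $1$ if $E\subset\pi(\mathbf\Delta)$, and $1-1/r_E$ otherwise. By (4),
$$K_{\mathcal X}+\mathbf\Delta=\pi^*(K_{\bar X}+\bar\Gamma).$$

Let $\nu:X\to\bar X$ be a projective log resolution of $(\bar X,\bar\Gamma)$. Let $\Gamma$ be the strict transform of $\bar\Gamma$ plus the reduced exceptional divisor. Then $\nu_*(K_X+\Gamma)=K_{\bar X}+\bar\Gamma$, so **it suffices to prove that $K_X+\Gamma$ is big.** Note that $\lfloor\Gamma\rfloor$ contains $\nu^{-1}(\pi(\mathbf\Delta))$.

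Let $\rho:T\to X$ and $\mathcal W$ be as in (C). Fix an ample divisor $A$ on $X$ and a very ample divisor $H$ on $T$, and put
$$M=K_T+dH+\rho^*A .$$

Choose a finite surjection $V_0\to\mathcal X$ from a scheme. Then $V_0$ is finite over $\bar X$, hence projective. Resolve a reduced component of $V_0\times_{\bar X}T$ that dominates $\bar X$. This gives a smooth projective variety $V$ and generically finite surjections
$$q:V\to\mathcal X,\qquad p:V\to T,\qquad\text{with }\ \pi q=\nu\rho p.$$

Let $f:(Y,D)\to V$ be the pullback of the family by $q$. It has maximal variation and klt general fibre. Fix canonical divisors $K_Y$ and $K_V$, and put $P=K_Y-f^*K_V+D$.

### Step 2. A fibre power

Choose an ample divisor $A_V$ on $V$ such that $A_V-p^*M$ is ample. Take $r$ and $a$ as in (B3), with $rP$ Cartier and $f$-generated, and put $m=ar$. Then the base locus of $|mP-f^*A_V|$ does not dominate $V$.

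Replace $(\mathcal Y,\mathcal D)$ and $(Y,D)$ by their $m$-th fibre powers over $\mathcal X$ and $V$, keeping the notation. The family over $V$ is still stable by (B1). The family over $\mathcal X\setminus\mathbf\Delta$ is still relatively snc, because its strata are fibre products of the old ones.

The new $P$ is the sum of the $m$ pullbacks of the old one. Multiplying sections from the $m$ factors shows that the base locus of
$$|m(P-f^*A_V)|\tag{5}$$
does not dominate $V$.

Choose $c>0$ with $P+cf^*A_V$ ample. For small rational $\varepsilon>0$ we have $P-f^*p^*M=P_1+P_2$, where
$$P_1=(1-\varepsilon)(P-f^*A_V),\qquad P_2=\varepsilon(P+cf^*A_V)+f^*\bigl((1-\varepsilon-\varepsilon c)A_V-p^*M\bigr).$$
The divisor $P_2$ is ample, being the sum of an ample divisor and a nef divisor.

### Step 3. A resolution

Choose a reduced divisor $S\subset X$ containing $\operatorname{Supp}\Gamma$, so large that over $X\setminus S$ the maps $q$ and $V\to X$ are étale and the system (5) has no base points. Let $S_V$ be its reduced preimage in $V$.

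The pair $(Y,D)$ is snc over $X\setminus S$. So there is a composite $\mu:Z\to Y$ of blow-ups, with centres over $S$, such that:

* $Z$ is smooth;
* the base ideal of (5) becomes invertible on $Z$;
* the reduced preimage $B$ of $\operatorname{Supp}D\cup f^{-1}(S_V)$ is an snc divisor.

Put $g=f\mu:Z\to V$ and $h=pg:Z\to T$. Choose $K_Z$ with $\mu_*K_Z=K_Y$.

Removing the fixed part of the pullback of (5) gives a $\mathbb Q$-divisor $F_1\geq0$, lying over $S$, such that $\mu^*P_1-F_1$ is nef. Since $P_2$ is ample and the centres lie over $S$, there is a $\mathbb Q$-divisor $F_2\geq0$, lying over $S$, such that $\mu^*P_2-F_2$ is ample. Hence
$$N:=\mu^*P-h^*M-F_1-F_2\tag{6}$$
is ample. Its fractional part is supported on $B$.

Next delete from $X$ a closed subset of $S$ that has codimension at least $2$ in $X$. We can do this so that, over the remaining open set $X^\circ$:

1. $V\to X$ is finite, and $S$ and $S_V$ are smooth;
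2. every stratum of $B$ that lies over $S_V$ is smooth over $S_V$.

The second condition comes from generic smoothness. Strata over $S_V$ that dominate no component of $S_V$ disappear when we shrink.

Over $X^\circ$, the sheaf $g^*\Omega^1_V(\log S_V)$ is then a subbundle of $\Omega^1_Z(\log B)$. Away from $S$, this holds because the family is relatively snc. At a point $z$ over $S_V=\{v_1=0\}$, the form $g^*(dv_1/v_1)$ has a nonzero residue. The forms $g^*dv_2,\dots,g^*dv_d$ have no residues, and by condition 2 they are independent on the smallest stratum through $z$. So all $d$ forms are independent in the fibre of $\Omega^1_Z(\log B)$ at $z$.

Let $T^\circ$ and $Z^\circ$ be the preimages of $X^\circ$.

### Step 4. The exact sequence

Put $S'=S-\lfloor\Gamma\rfloor$. The components of $S$ are disjoint in $X^\circ$, so $X^\circ$ is covered by
$$X_1=X^\circ\setminus\lfloor\Gamma\rfloor\quad\text{and}\quad X_2=X^\circ\setminus S',\qquad\text{with}\quad X_1\cap X_2=X\setminus S .$$

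As sheaves of rational $1$-forms on $V$,
$$p^*\mathcal W=q^*\Omega^1_{\mathcal X}\ \text{ over }X_1,\qquad p^*\mathcal W=\Omega^1_V(\log S_V)\ \text{ over }X_2.\tag{7}$$
All these sheaves are locally free, so it is enough to check (7) at general points of prime divisors. By finiteness, such points lie over general points of prime divisors of $X$. Over $X_1$, formula (4) gives
$$x_1^{-(1-1/r_E)}dx_1=r_E\,dt_1,$$
which proves the first equality. Over $X_2$ we have $\Gamma=S$, and $V\to X$ is étale away from $S$. Over a general point of a component of $S$ it has the form $(v_1^e,v_2,\dots,v_d)$. Then $dx_1/x_1=e\,dv_1/v_1$, which proves the second equality.

We now define the sequence (2) separately over $X_1$ and $X_2$.

*Over $X_1$*, the map $q$ lands in $\mathcal X\setminus\mathbf\Delta$, where the family is relatively snc. Pull back its logarithmic cotangent sequence along the natural map $\phi:Z\to\mathcal Y$:
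$$0\to g^*q^*\Omega^1_{\mathcal X}\to\phi^*\Omega^1_{\mathcal Y}(\log\mathcal D_{\rm red})\to\mu^*\Omega^1_{Y/V}(\log D_{\rm red})\to0 .$$

*Over $X_2$*, take the sequence provided by Step 3:
$$0\to g^*\Omega^1_V(\log S_V)\to\Omega^1_Z(\log B)\to\Omega^1_Z(\log B)/g^*\Omega^1_V(\log S_V)\to0 .$$

Both are exact sequences of vector bundles, and by (7) both begin with $h^*\mathcal W$. Pullback of forms maps the first middle term to $\Omega^1_Z(\log B)$. This map is an isomorphism over $X\setminus S$, where $\phi$ is étale and $B=\phi^{-1}(\mathcal D_{\rm red})$. In particular it is injective. So the two sequences glue to a sequence (2) on $Z^\circ$ that satisfies (a).

It remains to check (b). Over $X\setminus S$ we have $\det\mathcal Q=\omega_{Z/V}(B)$. The rational forms defining $K_Z$ and $K_V$ therefore give a rational section of $\det\mathcal Q$. Let $\Lambda$ be its divisor on $Z^\circ$. Over $X_1$,
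$$\Lambda-\mu^*P=\mu^*(D_{\rm red}-D)\geq0 .$$
Over $X_2$,
$$\Lambda-\mu^*P=K_Z+B-\mu^*(K_Y+D+f^*S_V)\geq0 .$$
The last inequality is the log canonicity (B2), since $B$ contains every $\mu$-exceptional divisor and the strict transform of every component of $D+f^*S_V$.

By (6), it follows that $\Lambda-h^*M\geq N$ on $Z^\circ$. The left side is an integral divisor, so
$$\Lambda-h^*M\geq\lceil N\rceil .$$
This proves (b).

### Step 5. Conclusion

We have $K_T+dH-M=-\rho^*A$. So Proposition 2 gives a nonzero section of $\operatorname{Sym}^k\mathcal W\otimes\mathcal O_T(-\rho^*A)$ on $T^\circ$, for some $k\geq0$.

Since $\rho$ is finite, $T\setminus T^\circ$ has codimension at least $2$, and the section extends to $T$. Since $\rho^*A$ is ample and $d\geq1$, we must have $k\geq1$. We obtain a nonzero map
$$\mathcal O_T(\rho^*A)\to\operatorname{Sym}^k\mathcal W\subset\mathcal W^{\otimes k}.$$
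By (C), $K_X+\Gamma$ is big. By Step 1, $K_{\mathcal X}+\mathbf\Delta$ is big. ∎

## References

[AMPW] D. Arapura, K. Matsuki, D. Patel, J. Włodarczyk, *A Kawamata–Viehweg type formulation of the logarithmic Akizuki–Nakano vanishing theorem*, Math. Z. 303 (2023); arXiv:1806.01137.

[BHPS] B. Bhatt, W. Ho, Zs. Patakfalvi, C. Schnell, *Moduli of products of stable varieties*, Compos. Math. 149 (2013), 2036–2070.

[CP1] F. Campana, M. Păun, *Orbifold generic semi-positivity: an application to families of canonically polarized manifolds*, Ann. Inst. Fourier 65 (2015); arXiv:1303.3169.

[CP2] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019), 1–49; arXiv:1508.02456.

[CMZ1] S. Casalaina-Martin, S. Zhjeqi, *Positivity in the context of Hodge modules and Higgs bundles on Deligne–Mumford stacks*, arXiv:2605.22989.

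[CMZ2] S. Casalaina-Martin, S. Zhjeqi, *Movable curve classes and slope stability on Deligne–Mumford stacks*, arXiv:2605.26101.

[CMZ3] S. Casalaina-Martin, S. Zhjeqi, *Foliations, slope stability, and positivity of log canonical bundles on Deligne–Mumford stacks*, arXiv:2605.26443.

[CMZ4] S. Casalaina-Martin, S. Zhjeqi, *Moduli spaces of snc klt KSBA stable pairs are naturally of log general type*, arXiv:2607.15203.

[CMZ5] S. Casalaina-Martin, S. Zhjeqi, *Moduli spaces of varieties of general type are naturally of log general type*, arXiv:2608.01441.

[EV] H. Esnault, E. Viehweg, *Lectures on vanishing theorems*, DMV Seminar 20, Birkhäuser, 1992.

[JK] K. Jabbusch, S. Kebekus, *Positive sheaves of differentials coming from coarse moduli spaces*, arXiv:0904.2445; and *Families over special base manifolds and a conjecture of Campana*, arXiv:0905.1746.

[Ko1] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986), 11–42.

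[Ko2] J. Kollár, *Families of varieties of general type*, Cambridge Tracts in Math. 231, 2023.

[Kov] S. Kovács, *Smooth families over rational and elliptic curves*, J. Algebraic Geom. 5 (1996), 369–385.

[KP] S. Kovács, Zs. Patakfalvi, *Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension*, J. Amer. Math. Soc. 30 (2017), 959–1021. Statement (B3) is also Theorem 1.3 of arXiv:1503.02952.

[LMB] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.

[Mi] L. Migliorini, *A smooth family of minimal surfaces of general type over a curve of genus at most one is trivial*, J. Algebraic Geom. 4 (1995), 353–361.

[PS] M. Popa, C. Schnell, *Viehweg's hyperbolicity conjecture for families with maximal variation*, Invent. Math. 208 (2017), 677–713.

[Sz] E. Szabó, *Divisorial log terminal singularities*, J. Math. Sci. Univ. Tokyo 1 (1994), 631–639.

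[T1] B. Taji, *The isotriviality of smooth families of canonically polarized manifolds over a special quasi-projective base*, Compos. Math. 152 (2016); arXiv:1310.5391.

[T2] B. Taji, *On the Kodaira dimension of base spaces of families of manifolds*, arXiv:1809.05616.

[VZ] E. Viehweg, K. Zuo, *Base spaces of non-isotrivial families of smooth minimal models*, in Complex Geometry (Göttingen, 2000), Springer, 2002, 279–328.

[WW1] C. Wei, L. Wu, *Hyperbolicity for log smooth families with maximal variation*, Int. Math. Res. Not. 2023, no. 1, 708–743.

[WW2] C. Wei, L. Wu, *Isotriviality of smooth families of varieties of general type*, arXiv:2001.08360.
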